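\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,hscale=0.75,vscale=0.72]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\title[Injectivity in the average-distance problem]{A short proof of injectivity in the average-distance problem for planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite, compactly supported measure $\mu$ on $\R^2$, an exponent $p\ge 1$ and $\la>0$, we study curves $\gm$ which minimize
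\[ E(\gm)=\int_{\R^2} d(z,\Gamma_\gm)^p\,d\mu(z)+\la\,\mathrm{Length}(\gm), \]
where $\Gamma_\gm$ is the image of $\gm$. Lu and Slep\v{c}ev showed that minimizers are injective when $p\ge2$ or when $\mu$ has bounded density. We give a short, self-contained proof of their theorem. It uses one inequality, obtained by translating an arc of the curve, and a bound on the mass of a strip. It needs neither discrete approximation nor an Euler--Lagrange equation nor a bound on the total curvature.
\end{abstract}

\maketitle

\textbf{Classification.} 49Q20, 49K10, 49Q10

\section{Introduction}

The question of how well a short one-dimensional object can represent a measure has been studied in two settings. In network design it is the \emph{average-distance problem} of Buttazzo, Oudet and Stepanov \cite{BOS}, where the unknown is a connected set. In statistics it leads to the \emph{principal curves} of Hastie and Stuetzle \cite{HS} and to their length-constrained version \cite{KKLZ}, where the unknown is a parameterized curve.

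We work with the penalized problem for planar curves. Write $\M$ for the set of nonzero, finite, positive Borel measures on $\R^2$ with compact support, and $\C$ for the set of $1$-Lipschitz maps $\gm:[0,\ell]\to\R^2$, $\ell\ge0$. The image of $\gm$ is denoted by $\Gamma_\gm$, and its length by $L(\gm)=\int_0^\ell|\gm'|$.

\begin{problem}\label{prob}
For $\mu\in\M$, $\la>0$ and $p\ge1$, minimize over $\gm\in\C$ the energy
\[ E(\gm):=\int_{\R^2}d(z,\Gamma_\gm)^p\,d\mu(z)+\la L(\gm). \]
\end{problem}

An admissible curve may pass through a point more than once. Lu and Slep\v{c}ev \cite[Theorem 1.3]{LS} proved the following theorem, and our purpose is to give a simpler proof of it.

\begin{thm}\label{main}
Let $\mu\in\M$, $\la>0$ and $p\ge1$. Suppose that $p\ge2$, or that $\mu$ has a bounded density $\rho$ with respect to Lebesgue measure. Then every minimizer $\gm:[0,L]\to\R^2$ of $E$ which is parameterized by arc length is injective. Hence $\Gamma_\gm$ is an embedded curve.
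\end{thm}

The proof in \cite{LS} rests on two curvature estimates, a bound on the total curvature and a one-sided bound on turning. Both are obtained from stationarity conditions for discrete measures, by the approximation method of \cite{LS13}. They are applied to the region enclosed by two branches of the curve and their normal lines. The only other proof we know is due to Delattre and Fischer \cite{DF}. It concerns the length-constrained problem with $p=2$, and goes through an Euler--Lagrange equation in which the curvature is a measure.

We keep the geometric idea of \cite{LS}. Reversing a loop shows that the branches at a double point are tangent, and there is too little mass between tangent branches to pull them apart. The argument becomes short for three reasons. First, one elementary inequality (Lemma \ref{turn}) takes the place of all the curvature theory. Second, this inequality holds for every choice of nearest parameters. At a double point we can assign all the mass to the other visit, and this excludes corners and endpoints at once. Third, we measure the two branches by their largest distance $M$ from the common tangent line. The mass which pulls them apart then lies in a strip of width $2M$, so no region has to be constructed and both cases of the theorem end with the same inequality. The strip also gives a weaker hypothesis for $p<2$ at no extra cost (Remark \ref{strip}).

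Lemma \ref{turn} is an inequality form of the first variation of $E$, and the method behind it is not new. First variations expressed through a nearest-point selection appear in \cite{DF,KHK,OKK}, and through the projection map in \cite{BMS}. Lemma \ref{double} is a version of \cite[Lemma 3.1]{LS}, which gives tangency up to sign; as we recall, the sign is also determined in \cite{DF} for $p=2$. None of these results is used below.

\medskip

The remaining sections are arranged in this way:
\begin{itemize}
\item Section \ref{prel} fixes notation and states the inequality.
\item Section \ref{inj} deduces Theorem \ref{main} from it.
\item Section \ref{curv} proves the inequality.
\end{itemize}

\section{Preliminaries}\label{prel}

Fix $\mu\in\M$, $\la>0$, $p\ge1$ and a minimizer $\gm:[0,L]\to\R^2$ parameterized by arc length. We may assume $L>0$. Every Lipschitz curve is a competitor, because a linear change of parameter puts it in $\C$ without changing its image or length.

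Extend $\gm$ to $\R$ by the constant $\gm(0)$ on the left and the constant $\gm(L)$ on the right. Let $D\subset\R$ be the set of points where this extension is differentiable. Then $\R\setminus D$ is a null set, $|\gm'|=1$ a.e.\ in $(0,L)$, and $\gm'=0$ outside $[0,L]$.

A \emph{projection index} is a Borel map $\tau:\R^2\to[0,L]$ such that
\[ |z-\gm(\tau(z))|=d(z,\Gamma_\gm)\qquad\text{for all } z\in\R^2. \]
One example is the smallest parameter with this property. It is Borel because for $c\in[0,L]$ the set $\{\tau\le c\}=\{z: d(z,\gm([0,c]))=d(z,\Gamma_\gm)\}$ is closed.

For a unit vector $v$ and $w\in\R^2$ put
\[ k_v(w):=\lim_{\vep\downarrow0}\frac{|w+\vep v|^p-|w|^p}{\vep}. \]
Thus $k_v(w)=p|w|^{p-2}\,w\cdot v$ for $w\ne0$, while $k_v(0)$ is $1$ if $p=1$ and $0$ if $p>1$. Set
\[ R:=1+\max\{|z-y|: z\in\supp\mu,\ y\in\Gamma_\gm\},\qquad K:=pR^{p-1}. \]
For $|w|\le R$ the formula for $k_v$ gives
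\begin{equation}\label{kbounds}
\begin{aligned}
k_v(w)&\le K &&\text{always},\\
k_v(w)&<0 &&\text{if } w\cdot v<0,\\
k_v(w)&\le K\,w\cdot v &&\text{if } w\cdot v\ge0 \text{ and } p\ge2.
\end{aligned}
\end{equation}

The next lemma says that an arc can turn in the direction $v$ only as far as the mass projecting on it resists a translation by $v$. It is proved in Section \ref{curv}.

\begin{lem}\label{turn}
For every projection index $\tau$, every unit vector $v$ and all $a<b$ in $D$,
\begin{equation}\label{turneq}
\la\,\big(\gm'(b)-\gm'(a)\big)\cdot v\;\le\;\int_{\{a<\tau<b\}}k_v\big(\gm(\tau(z))-z\big)\,d\mu(z).
\end{equation}
\end{lem}

\section{Injectivity}\label{inj}

We first describe $\gm$ at a double point. The hypothesis on $p$ and $\mu$ is not needed for this.

\begin{lem}\label{double}
Suppose that $0\le s<t\le L$ and $\gm(s)=\gm(t)$. Then $0<s<t<L$, and there is a unit vector $e$ such that, for $r\in D$,
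\[ \lim_{r\to t}\gm'(r)=e,\qquad \lim_{r\to s}\gm'(r)=-e. \]
\end{lem}

\begin{proof}
Take any projection index and change its value to $t$ on the set where it equals $s$. The result is a projection index $\tau$ which never takes the value $s$. Let $a<b$ be points of $D\cap(s-\eta,s+\eta)$. Taking the supremum over $v$ in \eqref{turneq} and using $k_v\le K$, we get
\[ \la\,|\gm'(b)-\gm'(a)|\le K\mu\big(\{|\tau-s|<\eta\}\big). \]
As $\eta\downarrow0$ the right side tends to $K\mu(\{\tau=s\})=0$. So $\gm'$ has a two-sided limit $T_s$ at $s$. Since $|\gm'|$ jumps between $0$ and $1$ at both ends of $[0,L]$, we have $0<s<L$ and $|T_s|=1$. In the same way $0<t<L$, and $\gm'$ has a limit $T_t$ at $t$.

Now run through the loop backwards: let $\tilde\gm(r)=\gm(s+t-r)$ for $r\in[s,t]$, and $\tilde\gm=\gm$ elsewhere. This curve has unit speed on $[0,L]$ and the same image as $\gm$, so it is a minimizer too. As $\tilde\gm(s)=\tilde\gm(t)$, the first paragraph shows that $\tilde\gm'$ has a limit at $s$. Its limit from the left is $T_s$ and its limit from the right is $-T_t$. Hence $T_s=-T_t$.
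\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\[ C:=\begin{cases} 2K\mu(\R^2) & \text{if } p\ge2,\\ 2K\|\rho\|_{L^\infty}\diam(\supp\mu) & \text{if } p<2.\end{cases} \]
Suppose that $\gm$ is not injective. By compactness, we can choose $s<t$ in $[0,L]$ with $\gm(s)=\gm(t)$ and $t-s$ maximal. Use Lemma \ref{double}, and take orthonormal coordinates in which $\gm(s)=\gm(t)=0$ and $e=e_1$.

\smallskip
\emph{The two branches.} Fix $\delta>0$ so small that $2C\delta<\la$, that $2\delta<\min\{s,L-t\}$, and that
\[ \gm'\cdot e_1\ge\tfrac12 \ \text{ a.e.\ on } (t,t+2\delta),\qquad \gm'\cdot e_1\le-\tfrac12 \ \text{ a.e.\ on } (s-2\delta,s). \]
Then for some $t_1\in(t,t+2\delta]$ and $s_1\in[s-2\delta,s)$, the arcs $\gm([t,t_1])$ and $\gm([s_1,s])$ are the graphs of continuous functions $f$ and $g$ on $[0,\delta]$, with $f(0)=g(0)=0$. Since $t-s$ is maximal, $f\ne g$ at every point of $(0,\delta]$. In particular
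\[ M:=\max_{[0,\delta]}\,\max\{|f|,|g|\}>0. \]
Reversing the orientation of $\gm$ exchanges $f$ and $g$, and replacing $e_2$ by $-e_2$ changes their signs. So we may assume that $\max f=M$. Where this maximum is attained we have $f>g$, and therefore $f>g$ on all of $(0,\delta]$.

\smallskip
\emph{The mass which pulls the upper branch down lies in a strip.} Apply Lemma \ref{turn} with any projection index $\tau$, with $v=e_2$, and with $a<b$ in $D\cap(t,t_1)$. Let $z=(z_1,z_2)\in\supp\mu$ satisfy $a<\tau(z)<b$. Then $\gm(\tau(z))=(x,f(x))$ for some $x\in(0,\delta)$. The point $z$ is at least as close to $(x,f(x))$ as to $(x,g(x))\in\Gamma_\gm$, so
\[ z_2\ge\tfrac12\big(f(x)+g(x)\big)\ge-M. \]
By \eqref{kbounds}, the integrand in \eqref{turneq} can be positive at $z$ only if $z_2\le f(x)$. In that case
\begin{equation}\label{instrip}
|z_2|\le M\qquad\text{and}\qquad 0\le\big(\gm(\tau(z))-z\big)\cdot e_2\le2M.
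\end{equation}
If $p\ge2$, the integrand is thus at most $2KM$. If $p<2$, it is at most $K$, and it is positive only in the strip $\{|z_2|\le M\}$, whose mass is at most $2M\|\rho\|_{L^\infty}\diam(\supp\mu)$. In both cases
\begin{equation}\label{CM}
\la\,\big(\gm'(b)-\gm'(a)\big)\cdot e_2\le CM.
\end{equation}

\smallskip
\emph{Conclusion.} Let $a\downarrow t$ in \eqref{CM}. Since $\gm'(a)\to e_1$, we obtain $\la\,\gm'\cdot e_2\le CM$ a.e.\ on $(t,t_1)$. But $\gm\cdot e_2$ rises from $0$ to $M$ within $[t,t_1]$, an interval of length at most $2\delta$. Hence
\[ \la M\le2\delta\,CM<\la M, \]
which is impossible.
\end{proof}

\begin{rem}\label{strip}
For $1\le p<2$, bounded density can be replaced by the assumption that, for some constant $A$,
\[ \mu(S)\le A\,h^{2-p}\qquad\text{for every closed strip $S$ of width $h>0$.} \]
Indeed, for such $p$ we have $k_v(w)\le p\,h^{p-1}$ whenever $0\le w\cdot v\le h$. Taking $h=2M$, we see that \eqref{instrip} gives \eqref{CM} with $C=2pA$, and the rest of the proof is unchanged. By H\"older's inequality, the assumption holds if $1<p<2$ and $\mu\in\M$ has a density in $L^{1/(p-1)}$. We do not address the conjecture in \cite{LS} that injectivity can fail for general $\mu$ when $p<2$.
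\end{rem}

\section{Curvature of minimizers}\label{curv}

It remains to prove the bound on turning. We translate the arc between $a$ and $b$ in the direction $v$ and compare energies.

\begin{proof}[Proof of Lemma \ref{turn}]
For $0<\eta<(b-a)/2$ and $0<\vep\le1$ define
\[ \vph(r):=\min\big\{1,\ \eta^{-1}d\big(r,\R\setminus(a,b)\big)\big\},\qquad \gm_\vep:=\gm+\vep\vph v\quad\text{on }[0,L]. \]
Since $\sqrt{1+u}\le1+u/2$ for $u\ge-1$, almost everywhere on $[0,L]$ we have
\[ |\gm_\vep'|\le1+\vep\,\vph'\,\gm'\cdot v+\frac{\vep^2}{2\eta^2}. \]
Write $w=w(z):=\gm(\tau(z))-z$. Then $d(z,\Gamma_\gm)=|w|$ and
\[ d(z,\Gamma_{\gm_\vep})\le|\gm_\vep(\tau(z))-z|=|w+\vep\vph(\tau(z))v|. \]
The minimality of $\gm$ therefore gives
\[ 0\le\frac{E(\gm_\vep)-E(\gm)}{\vep}\le\int_{\R^2}\frac{|w+\vep\vph(\tau)v|^p-|w|^p}{\vep}\,d\mu+\la\int_0^L\vph'\,\gm'\cdot v\,dr+\frac{\la L\vep}{2\eta^2}. \]
On $\supp\mu$ the first integrand is bounded in absolute value by $K$. Because $\vph\ge0$, it tends to $\vph(\tau)k_v(w)$ as $\vep\downarrow0$. The second integral may be taken over $\R$, as $\gm'=0$ outside $[0,L]$. Moreover $\vph'$ equals $1/\eta$ on $(a,a+\eta)$, equals $-1/\eta$ on $(b-\eta,b)$, and vanishes a.e.\ elsewhere. Letting $\vep\downarrow0$, we obtain by dominated convergence
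\[ \la\left(\frac{\gm(b)-\gm(b-\eta)}{\eta}-\frac{\gm(a+\eta)-\gm(a)}{\eta}\right)\cdot v\le\int_{\R^2}\vph(\tau)\,k_v(w)\,d\mu. \]
Finally let $\eta\downarrow0$. The difference quotients tend to $\gm'(b)$ and $\gm'(a)$, and $\vph$ tends pointwise to the indicator function of $(a,b)$. A second application of dominated convergence yields \eqref{turneq}.
\end{proof}

\end{document}
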